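\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\title{Necessary and Sufficient Conditions for\\ Plancherel-Rotach Asymptotics of $q$-Airy Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that symmetric orthogonal polynomials have the Ramanujan function $A_q$ as their soft edge limit if and only if the ratio of consecutive recurrence coefficients tends to $q$, and if and only if the ratio of consecutive largest zeros tends to $\sqrt q$. Without symmetry, we find all limits that this scaling can produce and characterize the polynomials attracted to each non-elementary limit. In the symmetric case we also obtain uniform asymptotics from the edge through the bulk and, for the class of Ismail and Li, a sharp error bound and a complete asymptotic expansion.
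\end{abstract}

\section{Introduction}

Ismail \cite{Ism} discovered that the $q^{-1}$-Hermite, $q$-Laguerre and Stieltjes-Wigert polynomials are all described near their largest zeros by the Ramanujan function
\[
A_q(z)=\sum_{k=0}^\infty\frac{q^{k^2}(-z)^k}{(q;q)_k},\qquad (a;q)_k=\prod_{j=0}^{k-1}(1-aq^j).
\]
In the bulk of the zeros these families are described by theta functions, as shown by Ismail and Zhang \cite{IZ}. Uniform formulas were given by Wang and Wong \cite{WW} and by Li and Wong \cite{LW}. These works rest on explicit representations. Ismail and Li \cite{IL} showed that the soft edge limit is universal: it persists when the recurrence coefficients of the three families are multiplied by factors tending to $1$.

Here we determine exactly how far this universality extends. For bounded recurrence coefficients the analogous question was settled by Simon \cite{Sim}, who proved that ratio asymptotics is equivalent to convergence of the coefficients. For exponentially growing coefficients, later work includes the Riemann-Hilbert analysis of discrete $q$-Freud II polynomials by Joshi and Lasic Latimer \cite{JL}, and the study of the Stieltjes-Wigert edge kernel by Forrester \cite{For} and Y.-T. Li \cite{Li}. The function $A_q$ and its relatives are also known as characteristic functions of compact Jacobi matrices with geometric entries, see Al-Salam and Ismail \cite{AI} and \v Stampach and \v S\v tov\'\i\v cek \cite{SS}. We know of no earlier converse to the theorems of \cite{IL}.

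We always take $0<q<1$, and we consider the monic polynomials
\begin{equation}\label{rec}
P_{n+1}(x)=(x-b_n)P_n(x)-\beta_nP_{n-1}(x),\qquad P_{-1}=0,\quad P_0=1,
\end{equation}
with $b_n$ real, $\beta_n>0$ for $n\ge1$, and $\beta_0=0$. The largest zero of $P_n$ is denoted by $X_n$.

The basic case is the symmetric one, $b_n=0$. The choice $\beta_n=q^{-n}-1$ gives the $q^{-1}$-Hermite polynomials. The main theorem of \cite{IL} assumes that $q^n\beta_n\to1$ and concludes that
\begin{equation}\label{IL}
s_n(t):=q^{n^2/2}t^{-n}P_n\bigl(q^{-n/2}t-q^{n/2}/t\bigr)\longrightarrow A_q(t^{-2}).
\end{equation}
After a change of scale, a normal family argument like that of \cite{IL} gives the same limit under the weaker condition $\beta_{n-1}/\beta_n\to q$. Our main concern is the converse. We show that this condition is necessary, and that it already follows from $X_{n-1}/X_n\to\sqrt q$.

The largest zeros determine the coefficients through
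\[
\beta_n=X_{n+1}P_n(X_{n+1})/P_{n-1}(X_{n+1}).
\]
This is a nonlinear recursion in which $\beta_n$ depends on all its predecessors, and we must show that it sustains no oscillation. We do so, for every $q$, by a contraction estimate in the Hardy space of a disc.

\section{Main Results}

Given positive numbers $\la_n$, put
\[
R_n(z)=z^nP_n(1/z),\qquad F_n(z)=R_n(z/\la_n),
\]
so that $F_n(1/t)=(\la_nt)^{-n}P_n(\la_nt)$. With
\[
r_n=\la_n/\la_{n+1},\qquad B_n=b_n/\la_{n+1},\qquad C_n=\beta_n/\la_{n+1}^2,
\]
the recurrence \eqref{rec} becomes
\begin{equation}\label{Frec}
F_{n+1}(z)=(1-B_nz)F_n(r_nz)-C_nz^2F_{n-1}(r_nr_{n-1}z).
\end{equation}

\begin{thm}\label{thm1}
Let $b_n=0$ for all $n$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\beta_{n-1}/\beta_n\to q$.
\item[(ii)] For some $\la_n\to\infty$, locally uniformly for $t\in\overline\C\setminus\{0\}$,
\[
\lim_{n\to\infty}(\la_nt)^{-n}P_n(\la_nt)=A_q(t^{-2}).
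\]
\item[(iii)] $X_{n-1}/X_n\to\sqrt q$.
\end{enumerate}
In this case (ii) holds precisely for the sequences $\la_n\sim\sqrt{\beta_n}$.
\end{thm}

This contains \eqref{IL}, because $(1-q^n/t^2)^n\to1$. It also covers coefficients such as $q^{-n}n^\alpha$, $q^{-n}e^{\sqrt n}$ and $q^{-n}(2+\sin\sqrt n)$. The equivalence of (i) and (iii) fails at $q=1$: for $\beta_n=n(2+(-1)^n)$ one has $X_n\sim(1+\sqrt3)\sqrt n$.

We now drop the symmetry. For $0<p<1$, let $\Phi(z)=\Phi(z;p,b,\beta)$ be the unique power series with
\begin{equation}\label{Phi}
\Phi(z)=(1-bz)\Phi(pz)-\beta z^2\Phi(p^2z),\qquad\Phi(0)=1.
\end{equation}
It can be found by a generating function, as in \cite[Section 4]{IL}. If $u+v=b$ and $uv=\beta/p$, then
\[
\Phi(z)=\sum_{k=0}^\infty p^{k(k-1)/2}h_k(-z)^k,\qquad
\sum_{k=0}^\infty h_ky^k=\frac1{(uy;p)_\infty(vy;p)_\infty}.
\]
Indeed, both \eqref{Phi} and the generating function amount to $(1-p^k)h_k=bh_{k-1}-(\beta/p)h_{k-2}$. Thus $\Phi$ is entire of order zero, and it is not constant if $\beta\ne0$. The choices $(p,u,v)=(q^{1/2},iq^{1/4},-iq^{1/4})$ and $(q^2,q,q^2)$ give
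\begin{equation}\label{special}
\Phi(z;\sqrt q,0,q)=A_q(z^2),\qquad\Phi(z;q^2,q+q^2,q^5)=A_q(z).
\end{equation}

\begin{thm}\label{thm2}
Let $0<p<1$, $b\in\mathbb R$, $\beta>0$ and $\la_n\to\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] $(r_n,B_n,C_n)\to(p,b,\beta)$.
\item[(ii)] $F_n(z)\to\Phi(z;p,b,\beta)$ locally uniformly in $\C$.
\item[(iii)] In every disc whose boundary is free of zeros of $\Phi$, the functions $F_n$ and $\Phi$ have the same number of zeros for large $n$.
\end{enumerate}
\end{thm}

Every other limit is elementary.

\begin{thm}\label{thm3}
Suppose that $\la_n\to\infty$ and $F_n\to F$ locally uniformly in $\C$. Then $F(z)$ has one of the following forms, and all these functions occur:
\begin{enumerate}
\item[(a)] $e^{-cz-dz^2}$, with $c\in\mathbb R$ and $d\ge0$;
\item[(b)] $(uz;p)_\infty(vz;p)_\infty$, with $0\le p<1$ and $v\le0\le u$;
\item[(c)] $\Phi(z;p,b,\beta)$, with $0<p<1$, $b\in\mathbb R$ and $\beta>0$.
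\end{enumerate}
\end{thm}

Theorem \ref{thm2} and \eqref{special} give the exact form of the second theorem of \cite{IL}, which concerns the Stieltjes-Wigert and $q$-Laguerre class.

\begin{cor}
There are $\la_n\to\infty$ with $(\la_nt)^{-n}P_n(\la_nt)\to A_q(1/t)$ locally uniformly in $\overline\C\setminus\{0\}$ if and only if $b_n>0$ for large $n$ and
\[
\frac{b_{n-1}}{b_n}\to q^2,\qquad\frac{\beta_n}{b_{n-1}b_n}\to\frac q{(1+q)^2}.
\]
\end{cor}

Without symmetry the largest zero alone cannot suffice. Indeed, take any strictly increasing sequence $X_n$, put $b_0=X_1$, and choose $b_n<X_{n+1}$ arbitrarily. Then $\beta_n=(X_{n+1}-b_n)P_n(X_{n+1})/P_{n-1}(X_{n+1})$ makes the $X_n$ the largest zeros. We do not know whether finitely many zeros suffice in Theorem \ref{thm2}(iii).

In the symmetric case the same conditions govern the bulk. Let $x_{n,1}>x_{n,2}>\cdots$ be the positive zeros of $P_n$. Let $i_1\le i_2\le\cdots$ be the zeros of $A_q$, which are positive by Theorem \ref{thm1} and Hurwitz's theorem.

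\begin{thm}\label{thm4}
Assume the equivalent conditions of Theorem \ref{thm1}, and let $x=\sqrt{\beta_m}\,t$. As $m\to\infty$,
\begin{equation}\label{bulk}
\frac{(-1)^kP_{m+2k}(x)}{x^m\,\beta_{m+1}\beta_{m+3}\cdots\beta_{m+2k-1}}
=(-t^2)^kq^{k^2}A_q(q^{-2k}t^{-2})+o(1),
\end{equation}
uniformly for all $k\ge0$ and for $t$ in compact subsets of $\C\setminus\{0\}$. If also $k\to\infty$, at any rate, the left side tends to $\Theta(t^2)$, where
\[
\Theta(w)=\frac{(q^2;q^2)_\infty(qw;q^2)_\infty(q/w;q^2)_\infty}{(q;q)_\infty}.
\]
Moreover, $x_{n,k}^2\sim\beta_{n-2k}/(q^{2k}i_k)$ as $n-2k\to\infty$, uniformly in $k\ge1$.
\end{thm}

Together, Theorems \ref{thm1} and \ref{thm4} cover every regime in which $n$ and $|x|$ tend to infinity. Error terms for \eqref{IL} are given in Section \ref{sec:err}.

\section{Proof of Theorem \ref{thm1}}

The zeros of $P_n$ are the eigenvalues of the Jacobi matrix with diagonal $b_0,\dots,b_{n-1}$ and off-diagonal $\sqrt{\beta_1},\dots,\sqrt{\beta_{n-1}}$, and they interlace those of $P_{n+1}$. Their largest modulus $N_n$ is the norm of this matrix. Hence $N_n$ is nondecreasing and
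\begin{equation}\label{norm}
\max(|b_n|,\sqrt{\beta_n})\le N_{n+1}\le3\max_{k\le n}\max(|b_k|,\sqrt{\beta_k}).
\end{equation}

We begin with sufficiency. In this lemma $b_n$ and $\beta_n$ may be complex.

\begin{lem}\label{lem1}
If $\limsup r_n<1$ and $B_n$, $C_n$ are bounded, then $\{F_n\}$ is locally bounded in $\C$. If $(r_n,B_n,C_n)\to(p,b,\beta)$ with $0<p<1$, then $F_n\to\Phi(\cdot\,;p,b,\beta)$ locally uniformly.
\end{lem}

\begin{proof}
Induction in $R_{n+1}=(1-b_nz)R_n-\beta_nz^2R_{n-1}$ gives
\begin{equation}\label{bound}
|F_n(z)|\le\exp\sum_{k<n}\Bigl(\frac{|b_kz|}{\la_n}+\frac{|\beta_kz^2|}{\la_n^2}\Bigr).
\end{equation}
There are $K$ and $\rho<1$ with $\la_k/\la_n\le K\rho^{n-k}$ for $k\le n$, so the first assertion follows.

For the second, let $\delta(R)=\limsup_n\max_{|z|\le R}|F_n(z)-\Phi(z)|$. The $F_n$ are equicontinuous on compact sets, so \eqref{Frec} and \eqref{Phi} give
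\[
\delta(R)\le(1+|b|R+|\beta|R^2)\,\delta(pR).
\]
By iteration, $\delta(R)\le K_R\,\delta(p^jR)$ with $K_R$ independent of $j$. Since $F_n(0)=\Phi(0)$, equicontinuity gives $\delta(p^jR)\to0$.
\end{proof}

For the converse we use the norms $\|f\|_r=\bigl(\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^2d\theta\bigr)^{1/2}$.

\begin{lem}\label{lem2}
If $f$ is analytic in $|w|\le r$ and $0<a<r$, then
\[
\Bigl\|\frac{f(w)-f(a)}{1-w/a}\Bigr\|_r\le\frac ar\,\Bigl\|\frac{f(w)}{1-aw/r^2}\Bigr\|_r.
\]
\end{lem}

\begin{proof}
The function on the left is analytic in the disc, while the Laurent series of $f(a)/(1-w/a)$ on $|w|=r$ has only negative powers. The two are orthogonal, so the left side is at most $\|f(w)/(1-w/a)\|_r$. On $|w|=r$ we have $|1-w/a|=(r/a)|1-aw/r^2|$.
\end{proof}

We shall pass to two-sided limits of the recurrence, in the manner of the right limits of Last and Simon \cite{LS}. An \emph{admissible system} consists of numbers $\gamma_k\ge0$ and functions
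\[
G_k(w)=(1-q^{-k}w)S_k(w),\qquad k\in\mathbb Z,
\]
where $S_k$ is entire, $S_k(0)=1$, $S_k$ has no zeros in $|w|<q^{k-1}$, and
\begin{gather}
G_{k+1}(w)=G_k(w)-\gamma_kwG_{k-1}(w),\label{A1}\\
\log\frac{S_{k-1}(w)}{S_k(w)}=\sum_{m=1}^\infty\frac{\mu_{k,m}}m\,(q^{1-k}w)^m,\qquad0\le\mu_{k,m}\le1.\label{A2}
\end{gather}
The next lemma is the key step.

\begin{lem}\label{lem3}
Any two admissible systems $(\gamma_k,G_k)$ and $(\tilde\gamma_k,\tilde G_k)$ satisfy $\gamma_k=\tilde\gamma_k>0$ for all $k$.
\end{lem}

\begin{proof}
The function
\[
\rho_k=\frac{G_{k-1}\tilde G_k}{G_k\tilde G_{k-1}}=\frac{S_{k-1}\tilde S_k}{S_k\tilde S_{k-1}}
\]
is analytic and has no zeros in $|w|<q^{k-1}$. Define
\[
D_k^\pm=\Bigl\|\frac{\rho_k(w)^{\pm1}-1}{1-q^{2-k}w}\Bigr\|_{q^{k-1/2}}.
\]
On the circle $|w|=q^{k-1/2}$ we have $|\rho_k^{\pm1}|\le(1-\sqrt q)^{-2}$ by \eqref{A2}, and $|1-q^{2-k}w|\ge1-q^{3/2}$. Thus $D_k^\pm$ is bounded for $k\in\mathbb Z$.

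Fix $k$ and put $a=q^{k+1}$. At $w=a$, equation \eqref{A1} reads $\gamma_kaG_{k-1}(a)=G_k(a)\ne0$. Hence $\gamma_k>0$, likewise $\tilde\gamma_k>0$, and
\begin{equation}\label{rhoa}
\rho_k(a)=\tilde\gamma_k/\gamma_k.
\end{equation}
Using \eqref{A1} for both systems, we find
\[
\rho_{k+1}-1=\frac{G_k}{G_{k+1}}\Bigl(\frac{\tilde G_{k+1}}{\tilde G_k}-\frac{G_{k+1}}{G_k}\Bigr)
=\frac{wG_{k-1}}{G_{k+1}}\Bigl(\gamma_k-\frac{\tilde\gamma_k}{\rho_k}\Bigr).
\]
Put $f=1/\rho_k-1$ and $M(w)=\gamma_kwS_{k-1}(w)/S_{k+1}(w)$. By \eqref{rhoa}, the last identity can be written as
\begin{equation}\label{key}
\frac{\rho_{k+1}(w)-1}{1-q^{1-k}w}=-\frac{\tilde\gamma_k}{\gamma_k}\,M(w)\,\frac{f(w)-f(a)}{1-w/a}.
\end{equation}

We next bound $M$. It is analytic in $|w|<q^k$, and by \eqref{A2} the Taylor coefficients of $M(w)/w$ are nonnegative. At $w=q^k$, equation \eqref{A1} gives
\[
(1-q^{-1})S_{k+1}(q^k)=-\gamma_kq^k(1-q)S_{k-1}(q^k)\ne0.
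\]
So $M$ is continuous at $q^k$ and $M(q^k)=1/q$. Therefore $|M(w)|\le q^{-k-1}|w|$ for $|w|<q^k$. In particular,
\[
|M(w)|\le q^{-1/2}\qquad\text{for }|w|=q^{k+1/2}.
\]

Take norms in \eqref{key} on this circle. The last factor in \eqref{key} is analytic in $|w|<q^{k-1}$, so its norm does not decrease when the radius is enlarged to $r=q^{k-1/2}$. Now apply Lemma \ref{lem2}, in which $a/r=q^{3/2}$ and $a/r^2=q^{2-k}$. This gives the first of the inequalities
\[
D_{k+1}^+\le q\,\frac{\tilde\gamma_k}{\gamma_k}\,D_k^-,\qquad
D_{k+1}^-\le q\,\frac{\gamma_k}{\tilde\gamma_k}\,D_k^+.
\]
The second follows by exchanging the two systems. Multiplying them, we obtain
\[
D_{k+1}^+D_{k+1}^-\le q^2D_k^+D_k^-,\qquad k\in\mathbb Z.
\]
These products stay bounded as $k\to-\infty$, so they all vanish. Thus $\rho_k\equiv1$, and \eqref{rhoa} gives $\gamma_k=\tilde\gamma_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
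Assume (i) and take $\la_n\sim\sqrt{\beta_n}$. Then $(r_n,B_n,C_n)\to(\sqrt q,0,q)$, so (ii) follows from Lemma \ref{lem1} and \eqref{special}. Being nonconstant and of order zero, $A_q$ has zeros. Hurwitz's theorem gives $X_n^2\sim\beta_n/i_1$, and (iii) follows.

That (ii) implies (i) and $\la_n\sim\sqrt{\beta_n}$ is the case $(p,b,\beta)=(\sqrt q,0,q)$ of Theorem \ref{thm2}. Its proof in Section \ref{sec:class} does not use Theorem \ref{thm1}.

Now assume (iii). Write $R_n(z)=Q_n(z^2)$, so that
\[
Q_{n+1}(w)=Q_n(w)-\beta_nwQ_{n-1}(w).
\]
Put $x_{n,j}=0$ for $j>n/2$. Then
\[
Q_n(w)=(1-X_n^2w)Q_n^*(w),\qquad Q_n^*(w)=\prod_{j\ge2}(1-x_{n,j}^2w).
\]
By interlacing, $x_{n,j}\ge x_{n-1,j}\ge x_{n,j+1}$. Hence $Q_n^*$ has no zeros in $|w|<X_{n-1}^{-2}$, and in the expansion
\begin{equation}\label{logQ}
\log\frac{Q_{n-1}^*(w)}{Q_n^*(w)}=\sum_{m=1}^\infty\frac{w^m}m\sum_{j\ge2}\bigl(x_{n,j}^{2m}-x_{n-1,j}^{2m}\bigr)
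\end{equation}
the inner sum lies between $0$ and $x_{n,2}^{2m}\le X_{n-1}^{2m}$.

By \eqref{norm}, $\beta_n\le X_{n+1}^2$. So Lemma \ref{lem1}, with $\la_n=X_n$ for $n\ge2$, shows that the functions $Q_n(w/X_n^2)$ are locally bounded. Also $X_{n+k}^2/X_n^2\to q^{-k}$ for each $k\in\mathbb Z$. Thus every sequence of indices $n\to\infty$ has a subsequence along which, for all $k\in\mathbb Z$,
\[
\beta_{n+k}/X_n^2\to\gamma_k,\qquad Q_{n+k}(w/X_n^2)\to G_k(w)
\]
locally uniformly. By the maximum principle, $Q_{n+k}^*(w/X_n^2)$ converges locally uniformly to an entire function $S_k$, and $G_k=(1-q^{-k}w)S_k$. The recurrence for $Q_n$, Hurwitz's theorem and \eqref{logQ} show that this system is admissible.

The system $\tilde\gamma_k=q\gamma_{k+1}$, $\tilde G_k(w)=G_{k+1}(qw)$ is admissible as well. Lemma \ref{lem3} gives $\gamma_{-1}=q\gamma_0>0$, so $\beta_{n-1}/\beta_n\to q$ along the subsequence. The original sequence of indices was arbitrary, and (i) follows.
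\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{sec:class}

The ratios $r_n$ are not known in advance to converge, so a limit function may satisfy several functional equations at once. We first examine this possibility.

\subsection{The Functional Equation}

Let $F(z)=\sum e_k(-z)^k$ be entire, with $e_0=1$, and suppose that
\begin{equation}\label{FE}
F(z)=(1-Bz)F(rz)-Cz^2F(rsz).
\end{equation}
Comparison of coefficients gives
\begin{gather}
(1-r^k)e_k=Br^{k-1}e_{k-1}-C(rs)^{k-2}e_{k-2},\qquad k\ge2,\label{erec}\\
B=(1-r)e_1,\qquad C=r(1-r)e_1^2-(1-r^2)e_2.\label{BC}
\end{gather}

\begin{prop}\label{prop1}
Suppose that $F$ satisfies \eqref{FE} with $0<r,s<1$ and $C\ne0$. If $F$ also satisfies \eqref{FE} with parameters $\tilde r,\tilde s,\tilde B,\tilde C$, where $0\le\tilde r<1$ and $0<\tilde s\le1$, then $\tilde s=s$.
\end{prop}

One cannot conclude that $\tilde r=r$, since $A_q(z)$ satisfies \eqref{FE} with $(r,s)=(q^2,q^2)$ and also with $(r,s)=(q,q^2)$.

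\begin{proof}
No two consecutive $e_k$ vanish, for otherwise \eqref{erec} would lead back to $e_0=0$. In particular $F$ is not a polynomial, so $\tilde r>0$.

If $\tilde r=r$, then \eqref{BC} gives $\tilde B=B$ and $\tilde C=C$. Hence $F(rsz)=F(r\tilde sz)$, and $\tilde s=s$.

If $e_1=0$, then $B=\tilde B=0$. The odd coefficients vanish and the even ones do not, so
\[
\frac{C(rs)^{k-2}}{1-r^k}=\frac{\tilde C(\tilde r\tilde s)^{k-2}}{1-\tilde r^k},\qquad k=2,4,\dots.
\]
Letting $k\to\infty$ gives $rs=\tilde r\tilde s$ and $C=\tilde C$. Then $r=\tilde r$, and $s=\tilde s$.

There remains the case $r\ne\tilde r$, $e_1\ne0$. After rescaling $z$ we may take $e_1=1$. Dividing \eqref{erec} by $(1-r)r^{k-1}$, and treating the second equation in the same way, we get
\[
\omega_ke_k=e_{k-1}-\kappa s^ke_{k-2},\qquad
\tilde\omega_ke_k=e_{k-1}-\tilde\kappa\tilde s^ke_{k-2}.
\]
Here $\kappa\ne0$ and $\tilde\kappa$ are constants, $\omega_k=(r^{-k}-1)/(r^{-1}-1)$, and $\tilde\omega_k$ is defined likewise with $\tilde r$. Put
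\[
Z_k=\omega_k-\tilde\omega_k,\qquad U_k=\tilde\kappa\tilde s^k-\kappa s^k,\qquad
V_k=\omega_k\tilde\kappa\tilde s^k-\tilde\omega_k\kappa s^k.
\]
For $k\ge2$ we have $Z_k\ne0$, and elimination gives
\[
Z_ke_k=U_ke_{k-2},\qquad Z_ke_{k-1}=V_ke_{k-2}.
\]
By the second relation a vanishing coefficient would be followed by another, so no $e_k$ vanishes. Computing $e_k/e_{k-2}$ in two ways, we obtain
\begin{equation}\label{UV}
U_kZ_{k+1}=V_kV_{k+1},\qquad k\ge2.
\end{equation}

Both sides of \eqref{UV} are finite linear combinations of sequences $\theta^k$ with $\theta>0$, so \eqref{UV} holds for all $k\in\mathbb Z$. As $k\to-\infty$, the numbers $\omega_k$, $\tilde\omega_k$ and $Z_k$ have finite nonzero limits. Suppose that $\tilde s\ne s$. Let $\theta=\min(s,\tilde s)$ if $\tilde\kappa\ne0$, and $\theta=s$ otherwise. Then $U_k/\theta^k$ and $V_k/\theta^k$ also have finite nonzero limits. The two sides of \eqref{UV} therefore have the exact orders $\theta^k$ and $\theta^{2k}$. This is impossible, because $\theta<1$.
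\end{proof}

\subsection{Convergence of the Coefficients}

Suppose that $\la_n\to\infty$ and that $N_n/\la_n$ has a finite positive limit. By \eqref{norm} and the monotonicity of $N_n$, the vectors $(r_n,r_{n-1},B_n,C_n)$ are bounded. Let $\Omega$ be the set of their limit points $(r,s,B,C)$. These satisfy $0\le r,s\le1$ and $C\ge0$.

\begin{lem}\label{lem4}
In this situation, let $F$ be entire with $F(0)=1$, and let \eqref{FE} hold for every point of $\Omega$. Then either $F$ has the form (b) of Theorem \ref{thm3}, or $(r_n,B_n,C_n)$ tends to a limit $(p,b,\beta)$ with $0<p<1$ and $\beta>0$.
\end{lem}

\begin{proof}
If $r_n\to1$, then \eqref{BC} gives $B_n,C_n\to0$, that is, $\max(|b_n|,\sqrt{\beta_n})=o(N_{n+1})$. Since $N_n$ increases to infinity, this contradicts \eqref{norm}. So the set $\Omega'$ of points of $\Omega$ with $r<1$ is not empty.

If a point of $\Omega'$ has $r=0$, $s=1$ or $C=0$, then
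\[
F(z)=(1-Bz-Cz^2)F(rz).
\]
As $C\ge0$, iteration shows that $F$ has the form (b). Assume that there is no such point. The second coordinate of a point of $\Omega$ is the first coordinate of some point of $\Omega$, so $s=0$ is excluded too. By Proposition \ref{prop1}, all points of $\Omega'$ have the same second coordinate $p\in(0,1)$.

Fix $0<\ep<1-p$. The inequality $|r_n-p|\le\ep$ holds for infinitely many $n$. For large $n$ it implies $|r_{n-1}-p|\le\ep$, since otherwise $\Omega'$ would contain a point with $s\ne p$. By descending induction it holds for all large $n$. Hence $r_n\to p$. By \eqref{BC}, $\Omega$ is a single point, and this point has $C>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Lemma \ref{lem1} shows that (i) implies (ii), and Hurwitz's theorem shows that (ii) implies (iii). Since (i) holds for suitable geometric coefficients, the zeros of $\Phi$ are real. As $\Phi$ has order zero,
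\[
\Phi(z)=\prod_j(1-\xi_jz),\qquad\xi_j\in\mathbb R,\quad0<\sum_j|\xi_j|<\infty.
\]

Assume (iii). Then $N_n/\la_n\to\max|\xi_j|>0$. We claim that $\Phi$ satisfies \eqref{FE} at each point $(r,s,B,C)$ of $\Omega$. Let $n$ run through a subsequence that gives this point. Fix $K>\sup N_n/\la_n$ and $|z|<1/K$. For $\psi\in C^1[-K,K]$ with $\psi(0)=0$, put
\[
\Delta_n(\psi)=\sum_{P_n(x)=0}\psi(x/\la_{n+1})-\sum_{P_{n+1}(x)=0}\psi(x/\la_{n+1}).
\]
By interlacing, the zero counting functions of $xP_n(x)$ and $P_{n+1}(x)$ differ by at most $1$. Integration by parts gives $|\Delta_n(\psi)|\le\int|\psi'|$.

Using a smooth cutoff, write $\log(1-zy)=\psi_1(y)+\psi_2(y)$. Here $\psi_2$ vanishes near $0$, while $\psi_1$ is supported in $[-\ep,\ep]$ and has a derivative bounded independently of $\ep$. Then $\Delta_n(\psi_1)=O(\ep)$ uniformly in $n$, and (iii) gives
\[
\Delta_n(\psi_2)\to\sum_j\bigl(\psi_2(r\xi_j)-\psi_2(\xi_j)\bigr).
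\]
Letting $\ep\to0$ and using $\sum|\xi_j|<\infty$, we obtain the first of the limits
\[
\frac{F_n(r_nz)}{F_{n+1}(z)}\to\frac{\Phi(rz)}{\Phi(z)},\qquad
\frac{F_{n-1}(r_nr_{n-1}z)}{F_n(r_nz)}\to\frac{\Phi(rsz)}{\Phi(rz)}.
\]
The second is proved in the same way from $P_{n-1}$ and $P_n$. Divide \eqref{Frec} by $F_{n+1}(z)$ and pass to the limit. This proves the claim for small $z$, and so for all $z$.

A function of the form (b) satisfies \eqref{FE} with $r<1$ and $s=1$. By Proposition \ref{prop1}, $\Phi$ is not of this form. Lemma \ref{lem4} now shows that $(r_n,B_n,C_n)$ converges, with $\lim r_n\in(0,1)$. Proposition \ref{prop1} identifies $\lim r_n$ as $p$, and \eqref{BC} identifies the other two limits as $b$ and $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
If $F$ has a zero, then $N_n/\la_n$ has a finite positive limit by Hurwitz's theorem. Passing to the limit in \eqref{Frec} gives \eqref{FE} on $\Omega$. By Lemmas \ref{lem4} and \ref{lem1}, $F$ has the form (b) or (c).

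If $F$ has no zeros, then $N_n/\la_n\to0$. Near $0$ we have $\log F_n(z)=-\sum_m\tau_{n,m}z^m/m$, where $\tau_{n,m}=\sum_{P_n(x)=0}(x/\la_n)^m$. Each $\tau_{n,m}$ converges, and $\tau_{n,2}\ge0$. For $m\ge3$,
\[
|\tau_{n,m}|\le(N_n/\la_n)^{m-2}\tau_{n,2}\to0.
\]
So $F$ has the form (a).

It remains to give examples. Lemma \ref{lem1} provides (c). For (a), take $\la_n=n$, $b_n=c$ and $\beta_n=2dn+1$. Then $\tau_{n,1}=c$, $\tau_{n,2}\to2d$ and $N_n/\la_n\to0$, and the $F_n$ are locally bounded by \eqref{bound}.

For (b), let $L_k=p^{-k}$, or $L_k=k!$ if $p=0$. Take $\la_{2k+2}=\la_{2k+3}=L_k$ and, at first,
\[
b_{2k}=\beta_{2k}=0,\qquad b_{2k+1}=(u+v)L_k,\qquad\beta_{2k+1}=-uvL_k^2.
\]
Then $R_{2k+2}=R_{2k+3}=\prod_{j=0}^k(1-uL_jz)(1-vL_jz)$, so $F_n$ has the required limit. Now add $1$ to every $\beta_n$, $n\ge1$, to make it positive. The derivative of $F_n$ with respect to $\beta_j$ is $-z^2/\la_n^2$ times a product of two tridiagonal determinants, each bounded as in \eqref{bound}. So $F_n$ changes by $O(n/\la_n^2)$ on compact sets, and the limit is the same.
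\end{proof}

\section{Proof of Theorem \ref{thm4}}

Fix $\rho\in(\sqrt q,1)$, and let $m$ be so large that $\beta_n/\beta_{n+1}\le\rho^2$ for $n\ge m$. Define
\[
\pi_{m-1}=\beta_m^{-1/2},\qquad\pi_m=1,\qquad\pi_{n+1}=\beta_n\pi_{n-1}\quad(n\ge m).
\]
The ratios $\kappa_n=\pi_{n+1}/\pi_n$ satisfy $\kappa_{m-1}=\kappa_m=\sqrt{\beta_m}$ and $\kappa_{n+1}/\kappa_{n-1}=\beta_{n+1}/\beta_n$. Hence $\kappa_n\ge\sqrt{\beta_m}\,\rho^{m-n}$. Put $y_n=i^{n-m}P_n(x)/(x^m\pi_n)$. Then $y_{m+2k}$ is the left side of \eqref{bulk}, and \eqref{rec} becomes
\[
y_{n+1}-y_{n-1}=\frac{ix}{\kappa_n}\,y_n,\qquad\Bigl|\frac x{\kappa_n}\Bigr|\le|t|\rho^{n-m}.
\]

Let $t$ lie in a compact subset of $\C\setminus\{0\}$. By Theorem \ref{thm1}, $y_{m-1}$ and $y_m$ are bounded. Since $\prod_j(1+|t|\rho^j)$ converges, all the $y_n$ are bounded uniformly in $m$. Consequently
\begin{equation}\label{cauchy}
|y_{m+2k}-y_{m+2l}|\le K\rho^{2l},\qquad k\ge l\ge0,
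\end{equation}
with $K$ independent of $m$. For fixed $k$, Theorem \ref{thm1} gives $y_{m+2k}\to\Theta_k(t^2)$, where
\[
\Theta_k(w)=(-w)^kq^{k^2}A_q(q^{-2k}/w)=\sum_{j=-\infty}^k\frac{q^{j^2}(-w)^j}{(q;q)_{k-j}}.
\]
The $\Theta_k$ inherit the estimate \eqref{cauchy}, so the convergence is uniform in $k$. This proves \eqref{bulk}. Dominated convergence and the Jacobi triple product identity \cite{GR},
\[
\sum_{j\in\mathbb Z}q^{j^2}(-w)^j=(q^2;q^2)_\infty(qw;q^2)_\infty(q/w;q^2)_\infty,
\]
give $\Theta_k\to\Theta$.

For the zeros, put $m=n-2k$. It suffices to treat sequences along which $k$ is constant or $k\to\infty$. If $k$ is constant, Hurwitz's theorem gives $x_{n,k}^2\sim\beta_n/i_k$, as required.

Let $k\to\infty$. As functions of $w=t^2$, both $y_n$ and $\Theta_k$ are analytic in $\C\setminus\{0\}$, have a pole of order $k$ at infinity, and tend to $\Theta$. On $|w|=1$ the function $\Theta$ has no zeros and has winding number $0$. So eventually each of the two functions has exactly $k$ zeros in $|w|>1$. The smallest of these are $x_{n,k}^2/\beta_m$ and $q^{-2k}/i_k$, respectively. Both tend to $1/q$, the smallest zero of $\Theta$ in $|w|>1$. Their ratio therefore tends to $1$. \qed

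\section{Error Terms}\label{sec:err}

We return to the class of \cite{IL}, where $b_n=0$, $\beta_n=q^{-n}c_n$ and $c_n\to1$. In \cite[Section 5]{IL} an expansion of $s_n$ is assumed, and a term of order $nq^n$ is found formally. We prove that the expansion exists and bound the powers of $n$ in it. Write $s_n(t)=\sigma_n(t^{-2})$, so that $\sigma_n\to A_q$ by \eqref{IL}.

\begin{thm}
The following hold locally uniformly for $w\in\C$.
\begin{enumerate}
\item[(i)] We have $\sigma_n(w)-A_q(w)=O(\eta_n)$, where
\[
\eta_n=nq^n+\sum_{j=1}^{n-1}q^{n-j}|c_j-1|.
\]
If all $c_j\ge1$, the maximum error on each disc $|w|\le R$ has the exact order $\eta_n$.
\item[(ii)] Let $c_n$ have the asymptotic expansion $1+\sum_j\nu_jq^{\alpha_jn}$, where $0<\alpha_1<\alpha_2<\cdots\to\infty$. Let $\Lambda$ be the additive semigroup generated by $0,1,\alpha_1,\alpha_2,\dots$. There are entire functions $f_{\mu,l}$, with $f_{0,0}=A_q$, such that for every $L\ge1$
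\[
\sigma_n(w)=\sum_{\mu\in\Lambda,\ \mu\le L}q^{\mu n}\sum_{0\le l\le\mu}n^lf_{\mu,l}(w)+o(q^{Ln}).
\]
If $\alpha_1=1$, then $f_{1,1}(w)=-(1+\nu_1)wA_q(w)$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{rec},
\begin{equation}\label{srec}
\sigma_{n+1}(w)=(1-q^{n+1}w)\sigma_n(qw)-qc_nw\,\sigma_{n-1}(q^2w).
\end{equation}
The Taylor coefficients $a_{n,k}$ of $\sigma_n$ therefore satisfy $a_{n,0}=1$ and
\begin{equation}\label{arec}
a_{n+1,k}=q^ka_{n,k}+g_{n,k},\qquad g_{n,k}=-q^{n+k}a_{n,k-1}-q^{2k-1}c_na_{n-1,k-1}.
\end{equation}
Since $a_{1,1}=-q$, this gives
\begin{equation}\label{an1}
a_{n,1}+\frac q{1-q}=-nq^n-\sum_{j=1}^{n-1}q^{n-j}(c_j-1)+\frac{q^n}{1-q}.
\end{equation}

Fix $R$ and $L\ge1$. Let $W_n$ be the column vector $(\sigma_n(w),\sigma_{n-1}(qw))$ with its terms of degree less than $M$ removed. By \eqref{srec},
\begin{equation}\label{Wrec}
\begin{gathered}
W_{n+1}=T_nW_n+\begin{pmatrix}g_{n,M}w^M\\0\end{pmatrix},\\
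(T_nW)(w)=\begin{pmatrix}1-q^{n+1}w&-qc_nw\\1&0\end{pmatrix}W(qw).
\end{gathered}
\end{equation}
Regard $T_n$ as an operator on the bounded analytic vector functions in $|w|<R$ that vanish to order $M$ at $0$. By Schwarz's lemma, $\|T_n\|\le Kq^M$ with $K$ independent of $n$ and $M$. Choose $M\ge2$ so that $\|T_n\|\le q^{L+1}$. Note that $T_n=T+q^nT'+(c_n-1)T''$ with fixed operators $T,T',T''$.

(i) By \eqref{an1}, $a_{n,1}$ is within $O(\eta_n)$ of its limit, and this order is exact if all $c_j\ge1$. Cauchy's estimate then gives the asserted lower bound. For the upper bound, observe that
\[
\eta_{n+1}=q(\eta_n+q^n+|c_n-1|)\ge q\eta_n.
\]
Consider in turn $a_{n,2},\dots,a_{n,M-1}$ and $W_n$. By \eqref{arec} and \eqref{Wrec}, the distance $d_n$ of each from its limit satisfies $d_{n+1}\le q^2d_n+O(\eta_{n+1})$. Thus $d_{n+1}/\eta_{n+1}\le q\,d_n/\eta_n+O(1)$, and $d_n=O(\eta_n)$.

(ii) We show by induction on $k$ that $a_{n,k}$ has an asymptotic expansion $\sum_{\mu\in\Lambda}q^{\mu n}\varphi_\mu(n)$, with polynomials $\varphi_\mu$ of degree at most $\min(k,\mu)$. This is clear for $k=0$. If it holds for $k-1$, then $g_{n,k}$ has such an expansion with degrees at most $\min(k-1,\mu)$.

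For a polynomial $\psi$, the equation $q^\mu\varphi(n+1)-q^k\varphi(n)=\psi(n)$ has a polynomial solution. Its degree is that of $\psi$ if $\mu\ne k$, and one more if $\mu=k$. Solve \eqref{arec} term by term in this way, up to any order $L'>k$. The remainder satisfies $\ep_{n+1}=q^k\ep_n+o(q^{L'n})$, so it is a constant times $q^{kn}$ plus $o(q^{L'n})$. This completes the induction.

Next solve \eqref{Wrec} term by term, in increasing order of $\mu\le L$. Each step has the form $q^\mu\varphi(n+1)-T\varphi(n)=\psi(n)$, where $\psi$ is a known polynomial of degree at most $\mu$. Since $\|T\|<q^\mu$, the operator $q^\mu-T$ is invertible, and there is a polynomial solution of the same degree. The remainder satisfies $\|\ep_{n+1}\|\le q^{L+1}\|\ep_n\|+o(q^{Ln})$, so it is $o(q^{Ln})$. This proves the expansion in $|w|<R$. Its coefficients are unique, so they do not depend on $R$ or $L$, and they are entire.

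Finally let $\alpha_1=1$ and $f=f_{1,1}$. The terms of order $nq^n$ in \eqref{srec} give $qf(w)=f(qw)-wf(q^2w)$. Comparison of Taylor coefficients yields $f(w)=f'(0)\,wA_q(w)$, and \eqref{an1} gives $f'(0)=-(1+\nu_1)$.
\end{proof}

For the $q^{-1}$-Hermite polynomials $\nu_1=-1$, and the term of order $nq^n$ disappears, in agreement with \cite{Ism}.

\begin{thebibliography}{99}

\bibitem{AI} W. A. Al-Salam and M. E. H. Ismail, Orthogonal polynomials associated with the Rogers-Ramanujan continued fraction, Pacific J. Math. 104 (1983), 269--283.

\bibitem{For} P. J. Forrester, Global and local scaling limits for the $\beta=2$ Stieltjes-Wigert random matrix ensemble, arXiv:2011.11783.

\bibitem{GR} G. Gasper and M. Rahman, Basic Hypergeometric Series, second edition, Cambridge University Press, Cambridge, 2004.

\bibitem{Ism} M. E. H. Ismail, Asymptotics of $q$-orthogonal polynomials and a $q$-Airy function, Int. Math. Res. Not. 2005, no. 18, 1063--1088.

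\bibitem{IL} M. E. H. Ismail and X. Li, Plancherel-Rotach asymptotics for $q$-orthogonal polynomials, Constr. Approx. 37 (2013), 341--356.

\bibitem{IZ} M. E. H. Ismail and R. Zhang, Chaotic and periodic asymptotics for $q$-orthogonal polynomials, Int. Math. Res. Not. 2006, Art. ID 83274.

\bibitem{JL} N. Joshi and T. Lasic Latimer, Asymptotics of discrete $q$-Freud II orthogonal polynomials from the $q$-Riemann Hilbert problem, arXiv:2211.12658.

\bibitem{LS} Y. Last and B. Simon, Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schr\"odinger operators, Invent. Math. 135 (1999), 329--367.

\bibitem{Li} Y.-T. Li, Uniform Airy expansions for Ramanujan's function and the Stieltjes-Wigert edge kernel, arXiv:2607.27504.

\bibitem{LW} Y. T. Li and R. Wong, Global asymptotics of Stieltjes-Wigert polynomials, arXiv:1302.5193.

\bibitem{Sim} B. Simon, Ratio asymptotics and weak asymptotic measures for orthogonal polynomials on the real line, J. Approx. Theory 126 (2004), 198--217.

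\bibitem{SS} F. \v Stampach and P. \v S\v tov\'\i\v cek, The characteristic function for Jacobi matrices with applications, arXiv:1201.1743.

\bibitem{WW} X.-S. Wang and R. Wong, Uniform asymptotics of some $q$-orthogonal polynomials, J. Math. Anal. Appl. 364 (2010), 79--87.

\end{thebibliography}

\end{document}
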